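# COMPLETELY POSITIVE DYNAMICS IN GAUSSIAN BACKGROUNDS AT ALL TIMES AND IN ALL DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a finite-level system in a weak coloured gaussian field generated by a mixing Markov process. We prove that its exact averaged evolution stays close to a completely positive semigroup for all times. In Hilbert-Schmidt norm, the error is at most a universal constant times the product of field strength and correlation time, whatever the dimension, the Hamiltonian and the relaxation rates. For Ornstein-Uhlenbeck fields we give the generator explicitly and obtain a quadratic error, which is the best possible order.

## 1. INTRODUCTION

Neutron interferometry allows one to entangle the spin of a particle with its path and to test noncontextuality [1]. Benatti, Floreanini and Romano [2] studied such tests when the spin moves through a gaussian stochastic magnetic field. They showed that a Markov approximation of the spin dynamics must be completely positive, since otherwise entangled states acquire negative eigenvalues. They also showed that the usual perturbative approximations can fail to be completely positive, or even positive.

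This tells us which semigroups must be rejected, but not whether an admissible one describes the true evolution. The doubt is a real one. Fourth-order terms can violate the inequality $T_2\le 2T_1$ that complete positivity imposes on the relaxation times [3]. More generally, the generator obtained by eliminating fast variables need not be similar to one of Lindblad form [4]. Moreover, a tiny error in a generator can become a large error in the state if some observable relaxes very slowly.

Rigorous results begin with Davies' weak coupling limit [5]. Merkli extended it to all times, for a fixed Hamiltonian obeying a Fermi golden rule condition [6]. The estimates of [7-9] need no condition on the spectrum, but the state errors they allow grow with time. Recently, Ikeuchi and Mori [10] obtained a time-uniform bound without the secular approximation, and Pei and Chen [11] obtained one of second order in the coupling. Both concern a fixed finite system and involve its relaxation rate. Finding a bound uniform in both time and system size is posed as an open problem in [10].

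In this paper we obtain such a bound for classical gaussian backgrounds. The system may be an arbitrarily large many-body system with conserved or very slow observables, and the noise spectrum may vanish at its Bohr frequencies. The works [5-11] treat quantum baths and the trace norm. We treat classical fields, as in [2], and the Hilbert-Schmidt norm, which controls the correlations measured on maximally entangled states.

The main tool is a field-dependent unitary change of frame that removes all fluctuations of the drift, without any expansion in the coupling. It is a noncommutative version of Gordin's martingale decomposition [12], built from barycentres in the spirit of [13]. The remaining error is estimated by the total dissipation rather than by the elapsed time, as in Kato's theory of smooth perturbations [14].

## 2. OPEN SYSTEM DYNAMICS IN A GAUSSIAN BACKGROUND

We consider a $d$-level system with Hamiltonian

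$$H(t)=H_0+\sum_{a=1}^m V_a(t)A_a\ ,\tag{2.1}$$

where $H_0$ and $A_a\neq0$ are hermitian and $V$ is a stationary centred gaussian field. If $U_t$ is the propagator, the exact reduced dynamics is

$$\Lambda_t[\rho]=\mathbb E\,U_t\rho\,U_t^*\ .\tag{2.2}$$

We write $\|\cdot\|$ for the operator norm of a matrix and $\|y\|_2^2=\langle y,y\rangle={\rm Tr}\,y^*y$. For random matrices, $\|\cdot\|_2^2$ includes the expectation. The norm that $\|\cdot\|_2$ induces on linear maps is $\|\cdot\|_{2\to2}$. For hermitian $A$ we set $\delta_A=-i[A,\cdot\,]$, a skew-adjoint map of norm at most $2\|A\|$.

We assume that $V_a(t)=X_t(v_a)$. Here $X_t(v)$ is a centred gaussian family, linear in the vector $v$ of a real separable Hilbert space, with

$$\mathbb E\,X_t(v)X_s(v')=(v,S_{t-s}v')\quad(t\ge s)\ ,\qquad \|S_\theta\|\le\tfrac12\ ,\tag{2.3}$$

where $S_t$ is a strongly continuous contraction semigroup. Thus $X$ is a Markov process with correlation time $\theta$; the field $V$ itself need not be markovian. Its strength is

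$$g=\sum_a\|A_a\|\,|v_a|=\sum_a\|A_a\|\,\big(\mathbb E V_a(0)^2\big)^{1/2}\ .\tag{2.4}$$

The class (2.3) contains all fields with an integrable rational spectral density, for which $S_t=e^{-tM}$ with $M$ a matrix. It also contains all moving averages of white noise over a window of length $\theta$, for which $S_t$ is a shift with $S_\theta=0$.

**Theorem 1.** *Under (2.3), there are hermitian matrices $K,B_1,\dots,B_r$ such that*

$$L=-i[K,\cdot\,]-\frac12\sum_j\big[B_j,[B_j,\cdot\,]\big]\tag{2.5}$$

*satisfies*

$$\sup_{t\ge0}\ \|\Lambda_t-e^{tL}\|_{2\to2}\le 1200\,g\theta\ .\tag{2.6}$$

The semigroup $e^{tL}$ is completely positive [15]; it is the exact dynamics in a white noise field [16]. We have not tried to optimize the constant.

The theorem covers cases on which the golden rule is silent. For instance, the covariance $g^2(1-|t|/\theta)_+$ has zero spectral density at $2\pi/\theta$. A spin with this Larmor frequency in such a transverse field has a Davies generator with no dissipative part, so that $L$ must account for whatever relaxation occurs at higher orders.

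The proof occupies the next two sections. Both maps in (2.6) are contractions, so we may assume $g\theta\le1/600$.

## 3. REMOVING THE FLUCTUATING DRIFT

Fix a time step $h$ such that $\theta/h$ is a positive integer, and set

$$\kappa=\frac1{4\theta}\ ,\quad k=\frac{2\theta}h\ ,\quad b=20g\sqrt{\theta h}\ ,\quad\beta=2b\ ,\quad\alpha=\beta\sqrt k\le\frac1{10}\ .\tag{3.1}$$

Let $\mathcal F_t$ be the $\sigma$-algebra generated by $X$ up to time $t$. We describe the state of the noise by the forecast $\xi_t(s)=\mathbb E[V(t+s)|\mathcal F_t]$, $s\ge0$. It is a random element of the separable Banach space with norm

$$p(x)=\sum_a\|A_a\|\int_0^\infty e^{\kappa s}|x_a(s)|\,ds\ .$$

The innovation $\zeta(s)=\mathbb E[V(s)|\mathcal F_h]-\xi_0(s)$ is gaussian and independent of $\mathcal F_0$. In Appendix A we show that

$$\mathbb E\,p(\xi_0)\le5g\theta\ ,\qquad\mathbb E\,p(\zeta)^2\le48g^2\theta h\ ,\qquad\mathbb E\,p(\zeta)^3=O(h^{3/2})\ .\tag{3.2}$$

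Let $\tau y=y(h+\cdot)$, and let $U[y]$ be the propagator over $[0,h]$ in the field $y$. Then

$$\xi_h=\tau(\xi_0+\zeta)\ ,\qquad U_h=U[\xi_0+\zeta]\ .$$

Hence $(\xi_{jh})_j$ is a stationary Markov chain. We denote by $\mu$ its invariant law and by $P$ its transition operator, and put

$$\mathcal E(f)=\|f\|_2^2-\|Pf\|_2^2=\|f(\xi_h)-Pf(\xi_0)\|_2^2\ .$$

The transition operator of $X$ over a time $t$ is the second quantization of $S_t^T$, so its norm on functions of zero mean is at most $\|S_t\|$ [17]. Since $\xi_t$ is a function of $X_t$, on functions of zero mean we have

$$\sum_{j\ge0}\|P^j\|\le\sum_{j\ge0}\|S_{jh}\|\le k\ .\tag{3.3}$$

Two elementary facts will be used repeatedly.

**Lemma 1.** *Let $Y,Y'$ be random unitaries with hermitian means, and suppose that $\mathbb E\|Y-1\|^2$ and $\mathbb E\|Y'-1\|^2$ are at most $\beta^2$. For a fixed matrix $y$, put $\eta=YyY'^*-y$. Then $\|\mathbb E\eta\|_2\le\beta\|\eta\|_2$.*

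Indeed, $\eta Y'+Y^*\eta=(Y-Y^*)y-y(Y'-Y'^*)$ has zero mean. Therefore $2\,\mathbb E\eta=\mathbb E[\eta(1-Y')+(1-Y^*)\eta]$, and the Schwarz inequality applies.

**Lemma 2.** *Let $O$ be a constant unitary, and let $r_j,e_j$ be matrix functions of zero mean with $r_{j+1}=O^*(Pr_j)O+e_j$. For any $n$, set*

$$\mathsf r^2=\sum_{j\le n}\|r_j\|_2^2\ ,\qquad\mathsf e^2=\sum_{j<n}\|e_j\|_2^2\ ,\qquad\mathsf q^2=\sum_{j<n}\mathcal E(r_j)\ .$$

*Then $\mathsf r\le\sqrt k\,\|r_0\|_2+k\,\mathsf e$ and $\mathsf q\le\|r_0\|_2+\sqrt{2k}\,\mathsf e$.*

The first bound follows by solving the recursion and using (3.3) with Young's convolution inequality. For the second, note that $\|r_{j+1}\|_2^2-\|Pr_j\|_2^2\le2\|r_{j+1}\|_2\|e_j\|_2$. Summing gives $\mathsf q^2\le\|r_0\|_2^2+2\,\mathsf r\,\mathsf e$, into which we insert the first bound.

We now construct the change of frame, in three steps.

First, let $\mathcal Q$ be the set of unitary-valued functions with $\|Q(x)-Q(x')\|\le2p(x-x')$. For $Q\in\mathcal Q$ define

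$$G(y)=U[y]^*Q(\tau y)\ ,\qquad F(x)=\mathbb E\,G(x+\zeta)\ .$$

The part of $y$ on $[0,h]$ enters $G$ with Lipschitz constant $1$, and the rest with constant $2e^{-\kappa h}\ge1$. Thus $G$ and $F$ are both $2e^{-\kappa h}$-Lipschitz. If $\zeta'$ is an independent copy of $\zeta$, then for every $x$

$$\mathbb E\|G(x+\zeta)-F(x)\|^2\le4\,\mathbb E\,p(\zeta-\zeta')^2=8\,\mathbb E\,p(\zeta)^2\le b^2\ .$$

Since $F^*F=1-\mathbb E(G-F)^*(G-F)$, we get $1-b^2\le|F|\le1$. We may therefore define the polar factor

$$\mathcal TQ=F|F|^{-1}\ .$$

By (A2), its Lipschitz constant is at most $2e^{-\kappa h}/(1-b^2)$. This is at most $2$, because $b^2\le h/(900\theta)$. So $\mathcal T$ maps $\mathcal Q$ into itself. Further, the unitary

$$Y=Q(\xi_h)^*\,U_h\,(\mathcal TQ)(\xi_0)=G(\xi_0+\zeta)^*(\mathcal TQ)(\xi_0)\tag{3.4}$$

satisfies, for every $x$,

$$\mathbb E[Y|\xi_0=x]=|F(x)|\ ,\qquad\mathbb E\big[\|Y-1\|^2\,\big|\,\xi_0=x\big]\le(b+b^2)^2\le\beta^2\ .\tag{3.5}$$

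Thus Lemma 1 applies to $Y$ and $Y^*$, with or without conditioning on $\xi_0$.

Second, we iterate. Let $Q_0=1$, $Q_{j+1}=\mathcal TQ_j$ and $R_j=Q_j^*Q_{j+1}$. If $Y$ and $Y'$ are the unitaries (3.4) for $Q_j$ and $Q_{j+1}$, then

$$R_j(\xi_h)=Y\,R_{j+1}(\xi_0)\,Y'^*\ .$$

We apply Lemma 1 conditionally on $\xi_0$ and integrate:

$$\|PR_j-R_{j+1}\|_2^2\le\beta^2\big(\mathcal E(R_j)+\|PR_j-R_{j+1}\|_2^2\big)\ .$$

Consequently $r_j=R_j-\mathbb ER_j$ obeys $r_{j+1}=Pr_j+e_j$ with $\|e_j\|_2\le2\beta\,\mathcal E(r_j)^{1/2}$. Lemma 2 gives $\mathsf e\le2\beta\|r_0\|_2+2\sqrt2\,\alpha\,\mathsf e$. Hence $\mathsf e$ and $\mathsf r$ are bounded independently of $n$, and $\|r_j\|_2\to0$.

Third, the $Q_j$ are equicontinuous and bounded on a separable space, so a subsequence converges pointwise to some $Q\in\mathcal Q$. By dominated convergence, $\mathcal TQ_j\to\mathcal TQ$ along it. Since $r_j\to0$, the function $Q^*\mathcal TQ$ is $\mu$-almost everywhere constant. That is, $Q=(\mathcal TQ)\,O$ for a constant unitary $O$.

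The map $\mathcal T$ commutes with right multiplication by constant unitaries. After conjugating $O$, we may therefore assume $Q(0)=1$, so that $\|Q(x)-1\|\le2p(x)$. From (3.4) we obtain the exact factorization

$$U_{nh}=Q(\xi_{nh})\;Y_nO\cdots Y_1O\;Q(\xi_0)^*\ ,\tag{3.6}$$

where $Y_j$ is (3.4) for the $j$-th step. In the new frame, each step consists of a fixed rotation $O$ and a small kick with hermitian conditional mean.

## 4. COLOURED NOISE VS WHITE NOISE

The kicks $Y_j$ are still correlated. We show that they can be replaced by independent ones, whose average effect is the completely positive map

$$\Phi[\psi]=\mathbb E\,YO\psi O^*Y^*\ .$$

The true evolution of observables in the new frame is given by

$$(\mathcal Gf)(x)=O^*\,\mathbb E\big[Y^*f(\xi_h)Y\,\big|\,\xi_0=x\big]\,O\ .$$

Take constant matrices $\phi,\psi$ with $\|\phi\|_2=\|\psi\|_2=1$. Write $\mathcal G^j\phi=m_j+r_j$, with $m_j$ constant and $r_j$ of zero mean; in particular $r_0=0$. By (3.2) and (3.6), the two outer factors $Q$ contribute at most

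$$\|\Lambda_{nh}^*\phi-m_n\|_2\le8\,\mathbb E\,p(\xi_0)\le40g\theta\ .\tag{4.1}$$

For a constant matrix $y$, let

$$D(y)=\|[Y,y]\|_2^2=\|Y^*yY-y\|_2^2=\|YyY^*-y\|_2^2\ ,$$

and put $\mathsf d^2=\sum_{j<n}D(m_j)$.

First, we estimate the fluctuations. We split the argument of $Y^*(\cdot)Y$ into three terms,

$$m_j+r_j(\xi_h)=m_j+Pr_j(\xi_0)+\big(r_j(\xi_h)-Pr_j(\xi_0)\big)\ .$$

We use Lemma 1 on the first two and the conditional Schwarz inequality on the third. This gives $r_{j+1}=O^*(Pr_j)O+e_j$, with

$$\|e_j\|_2\le\beta D(m_j)^{1/2}+2\beta^2\|r_j\|_2+2\beta\,\mathcal E(r_j)^{1/2}\ .$$

By Lemma 2, $\mathsf e\le\beta\mathsf d+(2\alpha^2+2\sqrt2\alpha)\mathsf e$, so that $\mathsf e\le2\beta\mathsf d$. Using the lemma again,

$$\mathsf q+2\beta\,\mathsf r\le(2\sqrt2\alpha+4\alpha^2)\,\mathsf d\le4\alpha\,\mathsf d\ .\tag{4.2}$$

Second, we bound $\mathsf d$ independently of $n$. The quantity

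$$\nu(f)^2=\|f\|_2^2-\|\mathcal Gf\|_2^2$$

is the averaged conditional variance of $Y^*f(\xi_h)Y$, so $\nu$ is a seminorm. By telescoping, $\sum_j\nu(m_j+r_j)^2\le1$. Lemma 1 gives $\nu(m_j)^2\ge(1-\beta^2)D(m_j)$, while

$$\nu(r_j)\le\|Y^*r_j(\xi_h)Y-Pr_j(\xi_0)\|_2\le\mathcal E(r_j)^{1/2}+2\beta\|r_j\|_2\ .$$

With (4.2), we get $\sqrt{1-\beta^2}\,\mathsf d\le1+4\alpha\mathsf d$. Since $\beta\le\alpha\le1/10$,

$$\mathsf d\le2\ .\tag{4.3}$$

Third, we compare the means. From $m_{j+1}=\Phi^*m_j+\mathbb E\,\mathcal Gr_j$ we have

$$\langle\psi,m_n-\Phi^{*n}\phi\rangle=\sum_{j<n}\langle\Phi^{n-1-j}\psi,\ \mathbb E\,\mathcal Gr_j\rangle\ .\tag{4.4}$$

Set $\psi_i=O(\Phi^i\psi)O^*$. Since $r_j$ has zero mean,

$$\langle\Phi^i\psi,\mathbb E\,\mathcal Gr_j\rangle=\mathbb E\,\big\langle Y\psi_iY^*-\psi_i,\ r_j(\xi_h)\big\rangle\ .$$

Splitting $r_j(\xi_h)$ as before, we bound the modulus of this term by

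$$D(\psi_i)^{1/2}\big(\mathcal E(r_j)^{1/2}+\beta\|r_j\|_2\big)\ .$$

Lemma 1 also gives $\|\psi_i\|_2^2-\|\psi_{i+1}\|_2^2\ge(1-\beta^2)D(\psi_i)$, so $\sum_iD(\psi_i)\le(1-\beta^2)^{-1}$. By the Schwarz inequality, (4.2) and (4.3), the modulus of (4.4) is at most $9\alpha\le510\,g\theta$. Together with (4.1),

$$\|\Lambda_{nh}-\Phi^n\|_{2\to2}\le550\,g\theta\qquad\text{for all }n\text{ and }h\ .\tag{4.5}$$

Finally, we let $h\to0$ with the system fixed. The constants in the symbols $O(\cdot)$ below may depend on $d$ and $H_0$; they serve only for compactness.

Let $\bar Q=\mathbb E\,Q(\xi_0)$, which is within $10g\theta\le1/60$ of the identity. From $F=QO^*|F|$ we get $\|\mathbb EF-\bar QO^*\|\le b^2$. From $\mathbb EF=\mathbb E\,U_h^*Q(\xi_h)$ we get $\|\mathbb EF-\bar Q\|\le h(\|H_0\|+g)$. Therefore $O=e^{-ihK_h}$, with $K_h$ hermitian and bounded as $h\to0$.

Write $Y=e^{-i\Xi}$, with $\Xi$ hermitian and $\|\Xi\|\le\frac\pi2\|Y-1\|$. Since $\|Y-1\|\le2p(\zeta)+2\mathbb Ep(\zeta)+b^2$, the bounds (3.2) give $\mathbb E\|\Xi\|^2=O(h)$ and $\mathbb E\|\Xi\|^3=O(h^{3/2})$. As $\mathbb EY$ is hermitian, $\mathbb E\sin\Xi=0$, whence $\mathbb E\,\Xi=O(h^{3/2})$. Thus

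$$\Phi=1+h\Big(\delta_{K_h}+\frac1{2h}\mathbb E\,\delta_\Xi^2\Big)+O(h^{3/2})\ .$$

In a basis of hermitian matrices, the second moments of $\Xi/\sqrt h$ form a bounded positive matrix. Along a subsequence, both this matrix and $K_h$ converge. Diagonalizing the limit, we find $(\Phi-1)/h\to L$, with $L$ of the form (2.5). Then $\Phi^{\lfloor t/h\rfloor}\to e^{tL}$ for each $t$. Since $\Lambda_t$ is continuous, (4.5) proves Theorem 1.

## 5. AN EXPLICIT GENERATOR WITH OPTIMAL ERROR

More can be said when the background is strictly damped. Suppose that $X_t\in\mathbf R^n$ is an Ornstein-Uhlenbeck process with

$$S_t=e^{-tM}\ ,\qquad M_s:=\tfrac12(M+M^T)\ge\lambda>0\ ,\qquad\varepsilon:=g^2/\lambda^2\ .\tag{5.1}$$

Both coloured fields of [2] are of this type. We write the coupling as $\sum_kX_{t,k}J_k$, with $J_k=\sum_av_{ak}A_a$. For a hermitian $K$, define

$$\Theta_k=\sum_a\int_0^\infty(e^{-sM}v_a)_k\;e^{-isK}A_ae^{isK}\,ds\ ,\tag{5.2}$$

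$$\nabla y=(\delta_{\Theta_k}y)_k\ ,\qquad T=(1-\nabla^*\nabla)^{1/2}\ .$$

We fix $K$ by the self-consistency condition

$$K=H_0+C\ ,\qquad C=(1+T)^{-1}\Big[-i\sum_k[J_k,\Theta_k]\Big]\ .\tag{5.3}$$

**Theorem 2.** *There are universal constants $\varepsilon_0,c>0$ with the following property. If (5.1) holds with $\varepsilon\le\varepsilon_0$, then (5.3) has a solution with $\|C\|\le2\varepsilon\lambda$. For any such solution, the generator*

$$L=-i[K,\cdot\,]-\sum_{k,l}(M_s)_{kl}\big[\Theta_k,[\Theta_l,\cdot\,]\big]\tag{5.4}$$

*is of the form (2.5), and*

$$\sup_{t\ge0}\ \|\Lambda_t-e^{tL}\|_{2\to2}\le c\,\varepsilon\ .\tag{5.5}$$

Filtered jump operators like (5.2), accompanied by a small transformation of the state, occur in the universal Lindblad equation [8]. The new features are the all-order shift (5.3) and the uniform bound. Below, $c$ denotes universal constants.

By (5.2), $\|\nabla\|\le2\sqrt\varepsilon$. Likewise, $\nabla^*\nabla$ has norm at most $4\varepsilon$ as a map on matrices with the operator norm. The bracket in (5.3) has operator norm at most $2\varepsilon\lambda$, and $(1+T)^{-1}=\frac12+O(\varepsilon)$. So the right hand side of the equation for $C$ maps the hermitian ball $\|C\|\le2\varepsilon\lambda$ continuously into itself. Brouwer's theorem gives a solution, and diagonalizing $M_s$ gives the form (2.5).

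We introduce

$$L_D=L-\delta_K\ ,\qquad\|y\|_D^2=-\langle y,L_Dy\rangle=\|M_s^{1/2}\nabla y\|_2^2\ ,\qquad\mathcal R=\sum_k\delta_{J_k}\delta_{\Theta_k}\ .$$

In Appendix B we prove that

$$\|\nabla y\|_2\le\frac{\|y\|_D}{\sqrt\lambda}\ ,\qquad\|y\|_D\le2\sqrt{\varepsilon\lambda}\,\|y\|_2\ ,\qquad\|(T-1)y\|_2\le2\sqrt{\frac\varepsilon\lambda}\,\|y\|_D\ ,\tag{5.6}$$

and that $\tilde L=T^{-1}(\delta_{H_0}T+\mathcal R)$ satisfies

$$|\langle\phi,(\tilde L-L)y\rangle|\le c\,\varepsilon\,\|\phi\|_D\|y\|_D\ .\tag{5.7}$$

Let $\|\phi\|_2=\|y\|_2=1$ and $y_t=e^{t\tilde L}y$.

First, (5.7) gives ${\rm Re}\langle y_t,\tilde Ly_t\rangle\le-\frac12\|y_t\|_D^2$ for small $\varepsilon$. Hence $\|y_t\|_2\le1$ and $\int_0^\infty\|y_t\|_D^2\,dt\le1$. Similarly, $\int_0^\infty\|e^{tL^*}\phi\|_D^2\,dt\le\frac12$. Duhamel's formula and (5.7) then yield

$$\|e^{t\tilde L}-e^{tL}\|_{2\to2}\le c\,\varepsilon\ .\tag{5.8}$$

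Second, consider $\phi_t(x)=\mathbb E[U_t^*\phi\,U_t|X_0=x]$. It is smooth with bounded derivatives in $x$, and solves the stochastic Liouville equation [18]

$$\partial_t\phi_t=(\mathcal A-\delta_{H_0+x\cdot J})\phi_t\ ,\qquad\mathcal A=\partial\cdot M_s\partial-(Mx)\cdot\partial\ .$$

Let $\phi_t^{(j)}$ be its component of Hermite degree $j$ for the standard gaussian measure, so that $\phi_t^{(0)}=\Lambda_t^*\phi$. The operator $\mathcal A$ preserves the degree, and its real part is at most $-j\lambda$ in degree $j$. The skew operator $\delta_{x\cdot J}$ changes the degree by one. Its norm is at most $2g$ from degree $0$ to $1$, and at most $2\sqrt2g$ from degree $1$ to $2$. Therefore

$$\tfrac12\partial_t\|\phi_t\|_2^2\le-\lambda\|\phi_t^{(1)}\|_2^2\ ,$$

$$\tfrac12\partial_t\|\phi_t^{(\ge1)}\|_2^2\le-\lambda\|\phi_t^{(\ge1)}\|_2^2+2g\|\phi_t^{(1)}\|_2\ ,$$

$$\tfrac12\partial_t\|\phi_t^{(\ge2)}\|_2^2\le-2\lambda\|\phi_t^{(\ge2)}\|_2^2+2\sqrt2g\,\|\phi_t^{(1)}\|_2\|\phi_t^{(2)}\|_2\ .$$

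Integrating these inequalities,

$$\int_0^\infty\|\phi_t^{(1)}\|_2^2\,dt\le\frac1{2\lambda}\ ,\qquad\|\phi_t^{(1)}\|_2\le2\sqrt\varepsilon\ ,\qquad\int_0^\infty\|\phi_t^{(2)}\|_2^2\,dt\le\frac\varepsilon\lambda\ .\tag{5.9}$$

Third, we insert $f_t(x)=Ty_t+x\cdot\nabla y_t$ in the adjoint equation. The residual is

$$w_t=(\partial_t-\mathcal A^*-\delta_{H_0+x\cdot J})f_t\ .$$

Its component of degree $0$ vanishes by the definition of $\tilde L$. Integration by parts in (5.2) gives

$$\sum_lM_{kl}\Theta_l-\delta_K\Theta_k=J_k\ .\tag{5.10}$$

Using this and $\mathcal A^*(x\cdot z)=-x\cdot Mz$, the coefficient of $x$ in $w_t$ is

$$\nabla(\tilde L-\delta_K)y_t+\delta_C\nabla y_t-\delta_J(T-1)y_t\ ,\qquad\delta_J=(\delta_{J_k})_k\ .$$

By (5.6) and (5.7), $\|(\tilde L-\delta_K)y\|_2\le c\sqrt{\varepsilon\lambda}\,\|y\|_D$. Each of the three terms thus has norm at most $c\,\varepsilon\sqrt\lambda\,\|y_t\|_D$. The only other component of $w_t$ has degree $2$, and its norm is at most $2\sqrt2g\|\nabla y_t\|_2\le c\sqrt{\varepsilon\lambda}\,\|y_t\|_D$. With (5.9),

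$$\big|\mathbb E\langle\phi,f_t\rangle-\mathbb E\langle\phi_t,f_0\rangle\big|\le\int_0^t\big|\mathbb E\langle\phi_{t-s},w_s\rangle\big|\,ds\le c\,\varepsilon\ .$$

The difference on the left equals $\langle\phi,(Te^{t\tilde L}-\Lambda_tT)y\rangle-\langle\phi_t^{(1)},\nabla y\rangle$. The last term is at most $4\varepsilon$ in modulus, and $\|T-1\|_{2\to2}\le4\varepsilon$. Together with (5.8), this proves Theorem 2.

The order in (5.5) cannot be improved, even by giving up positivity. Take $d=2$, $H_0=0$, and one field of covariance $g^2e^{-\lambda|t|}$ coupled to $\sigma_1$. Then

$$\Lambda_t[\sigma_3]=\exp\big(-4\varepsilon(\lambda t-1+e^{-\lambda t})\big)\,\sigma_3\ .$$

At $t=1/\lambda$, and for $\varepsilon\le1/4$, it follows that

$$\|\Lambda_{2t}-\Lambda_t^2\|_{2\to2}\ge e^{-8\varepsilon/e}\big(1-e^{-4\varepsilon(1-1/e)^2}\big)\ge0.6\,\varepsilon\ .$$

If any semigroup of linear maps stays within $\Delta\le1$ of $\Lambda_t$, the left hand side is at most $4\Delta$. Therefore $\Delta\ge\varepsilon/7$.

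## 6. INTERFEROMETRIC CORRELATIONS AT ALL TIMES

Let the system be entangled with an $N$-level degree of freedom that the field does not affect, such as the path in an interferometer. Denote the joint state by $\rho$, its marginal on the system by $\rho_S$, and the left hand side of (2.6) or (5.5) by $\Delta$.

For observables $-1\le A,B\le1$, the matrix $\rho_A={\rm Tr}_1[(A\otimes1)\rho]$ lies between $-\rho_S$ and $\rho_S$. Hence $\|\rho_A\|_2\le\|\rho_S\|_2$, and

$$\Big|{\rm Tr}\Big((A\otimes B)\,\big(\mathbf I_N\otimes(\Lambda_t-e^{tL})\big)[\rho]\Big)\Big|\le\Delta\sqrt{d\,{\rm Tr}\rho_S^2}\ .\tag{6.1}$$

When $\rho_S=1/d$, the square root equals one. The Clauser-Horne-Shimony-Holt combination of [1,2] is then reproduced within $4\Delta$, at all times and in every dimension.

The norm $\|\cdot\|_{2\to2}$ is unchanged by tensoring with $\mathbf I_N$. So the whole state is reproduced in trace norm within $\Delta\sqrt{Nd}\,\|\rho\|_2$. For a spin $1/2$ and two paths this is at most $2\Delta$. The same bound holds if the spin also interacts with any number of initially unpolarized spins, since these increase $d$ and decrease $\|\rho\|_2^2$ by the same factor.

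We now return to the cases of [2], where $H_0=\omega_0\sigma_3/2$. For white noise, a generator of the form (2.5) is exact. In the other two cases, (5.3) is solved by $K=\omega\sigma_3/2$, with

$$\omega\sqrt{1-q}=\omega_0\ ,\tag{6.2}$$

where $q$ is the eigenvalue of $\nabla^*\nabla$ on $\sigma_3$. Indeed, the bracket in (5.3) equals $q\omega\sigma_3/2$ in both cases.

### 6.1 Three independent components

Let $V_1,V_2$ have covariance $g_1^2e^{-\lambda|t|}$, and let $V_3$ have covariance $g_3^2e^{-\lambda_3|t|}$. Then $q=8g_1^2/(\lambda^2+\omega^2)$ and

$$L_D[\rho]=\frac{2\lambda g_1^2}{\lambda^2+\omega^2}\sum_{i=1,2}(\sigma_i\rho\sigma_i-\rho)+\frac{2g_3^2}{\lambda_3}(\sigma_3\rho\sigma_3-\rho)\ .\tag{6.3}$$

This semigroup has $T_2\le2T_1$. Although higher orders can reverse that inequality [3], the exact evolution never departs from it by more than $c\,(2g_1+g_3)^2/\min(\lambda,\lambda_3)^2$.

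### 6.2 One transverse component

Let only $V_1$ be present, with covariance $g^2e^{-\lambda|t|}$. For $\omega_0\ne0$, the Markov approximation found in [2] is not positive. Here $q=4g^2/(\lambda^2+\omega^2)$, and (5.4) gives instead

$$L_D[\rho]=\frac{2\lambda g^2}{\lambda^2+\omega^2}\,(\sigma_{\bf n}\rho\,\sigma_{\bf n}-\rho)\ ,\qquad\sigma_{\bf n}=\frac{\lambda\sigma_1+\omega\sigma_2}{\sqrt{\lambda^2+\omega^2}}\ .\tag{6.4}$$

To second order, the rate and the frequency shift agree with those of [2]. The tilt of the noise axis makes the semigroup completely positive, and it is accurate within $c\,g^2/\lambda^2$ for all $t$.

## 7. CONCLUSIONS

Entanglement with a second degree of freedom forces a markovian description to be completely positive [2]. We have shown that, in weak gaussian backgrounds of the class (2.3), this requirement can always be met with an error that stays small forever. The bound depends only on the strength and the correlation time of the field. For Ornstein-Uhlenbeck fields the generator is explicit, and complete positivity costs nothing in the worst-case order of accuracy.

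Some questions remain. In the general case the generator is obtained by a limiting procedure, and we do not know whether $g\theta$ in (2.6) can be replaced by its square. For arbitrary initial states of a large system, our trace norm estimate depends on the dimension. Quantum baths at finite temperature are not covered, since the proofs use the invariance of $\|\cdot\|_2$ under each realization of the dynamics.

## APPENDIX A

Put $w_a(s)=|S_s^Tv_a|^2$ for $s\ge0$, and $w_a(s)=|v_a|^2$ for $s<0$. By (2.3), $\mathbb E[X_t(v)|\mathcal F_s]=X_s(S_{t-s}^Tv)$ for $t\ge s$. So the components of $\xi_0(s)$ have variances $w_a(s)$, and those of $\zeta(s)$ have variances $w_a(s-h)-w_a(s)$.

From $\|S_s\|\le2^{1-s/\theta}$ we obtain

$$\int_0^\infty e^{\kappa s}w_a(s)^{1/2}ds\le5\theta|v_a|\ ,\qquad\int_0^\infty e^{s/\theta}w_a(s)\,ds\le11\,\theta|v_a|^2\ .$$

The first inequality gives the first bound in (3.2). The second gives

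$$\int_0^\infty e^{s/\theta}\big(w_a(s-h)-w_a(s)\big)ds=(e^{h/\theta}-1)\Big(\theta|v_a|^2+\int_0^\infty e^{s/\theta}w_a\,ds\Big)\le24h|v_a|^2\ .$$

By the Schwarz inequality,

$$\int_0^\infty e^{\kappa s}\big(w_a(s-h)-w_a(s)\big)^{1/2}ds\le\sqrt{48\theta h}\ |v_a|\ .\tag{A1}$$

Minkowski's inequality in $L^2$ and $L^3$, together with gaussianity, now gives the other two bounds in (3.2).

We also need the following special case of a known estimate for polar factors [19]. Let $F_i=Q_i|F_i|$, with $Q_i$ unitary and $1-b^2\le|F_i|\le1$, and put $R=Q_1^*Q_2$. Then

$$Q_1^*(F_1-F_2)-(F_1-F_2)^*Q_2=|F_1|(1-R)+(1-R)|F_2|\ .$$

The right hand side has norm at least $(2-2b^2)\|1-R\|$. Therefore

$$\|Q_1-Q_2\|\le\frac{\|F_1-F_2\|}{1-b^2}\ .\tag{A2}$$

## APPENDIX B

The first bound in (5.6) follows from $M_s\ge\lambda$. For the second, let $w(s)=|e^{-sM}v|^2\le e^{-2\lambda s}|v|^2$. Then

$$\int_0^\infty e^{\lambda s}|M_s^{1/2}e^{-sM}v|^2ds=-\frac12\int_0^\infty e^{\lambda s}w'(s)\,ds\le|v|^2\ .$$

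Hence $\int_0^\infty|M_s^{1/2}e^{-sM}v|\,ds\le|v|/\sqrt\lambda$, which we insert in (5.2). The third bound follows from $\|(T-1)y\|_2\le\|\nabla^*\nabla y\|_2$. As consequences,

$$\|L_Dy\|_2,\ \|\mathcal Ry\|_2\le2\sqrt{\varepsilon\lambda}\,\|y\|_D\ ,\qquad\|(T-1)y\|_D\le4\varepsilon\|y\|_D\ .\tag{B1}$$

Write $Z\simeq0$ if $|\langle\phi,Zy\rangle|\le c\,\varepsilon\|\phi\|_D\|y\|_D$ for all $\phi,y$. This relation is preserved by taking adjoints. By (B1), it is also preserved by multiplication on either side by $T$, $T^{-1}$ or $u=(1+T)^{-1}$. By (5.6) and (B1),

$$(T-1)L_D\simeq0\ ,\qquad(T-1)\mathcal R\simeq0\ .\tag{B2}$$

Moreover, $\{T,Z\}\simeq0$ implies $Z\simeq0$. Indeed,

$$Z=\int_0^\infty e^{-sT}\{T,Z\}\,e^{-sT}ds\ ,\qquad\|e^{-sT}y\|_D\le e^{-(1-4\varepsilon)s}\|y\|_D\ .$$

From (B2) we get

$$\{T,L_D\}\simeq2L_D\ ,\qquad\{T,\mathcal Ru\}\simeq\mathcal R\ ,\qquad\{T,u\mathcal R^*\}\simeq\mathcal R^*\ .\tag{B3}$$

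Using $[\delta_A,\delta_B]=\delta_{\delta_AB}$ and (5.10), we find

$$\{T,[\delta_K,T]\}=[\delta_K,T^2]=2L_D-\mathcal R-\mathcal R^*\ .$$

By (B3), this gives

$$[\delta_K,T]\simeq L_D-\mathcal Ru-u\mathcal R^*\ .\tag{B4}$$

Next, put $\mathcal S=T^2-1=\sum_k\delta_{\Theta_k}^2$. For any hermitian $B$,

$$\delta_{\mathcal SB}=\mathcal S\delta_B+\delta_B\mathcal S+2\nabla^*\delta_B\nabla\ .$$

Iterate this identity $n\ge1$ times. Every resulting term other than $\mathcal S^n\delta_B$ and $\delta_B\mathcal S^n$ begins with $\nabla^*$ and ends with $\nabla$. Hence

$$\delta_{\mathcal S^nC}=\mathcal S^n\delta_C+\delta_C\mathcal S^n+\nabla^*E_n\nabla\ ,\qquad\|E_n\|\le4^n(4\varepsilon)^{n-1}\|\delta_C\|_{2\to2}\ .$$

We sum the binomial series for $T=(1+\mathcal S)^{1/2}$ and use $\|\delta_C\|_{2\to2}\le4\varepsilon\lambda$. The result is $\delta_{(1+T)C}\simeq\{T,\delta_C\}$. On the other hand, (5.3) gives $\delta_{(1+T)C}=\mathcal R-\mathcal R^*$. By (B3),

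$$\delta_C\simeq\mathcal Ru-u\mathcal R^*\ .\tag{B5}$$

Finally, (B2), (B4) and (B5) yield

$$T(\tilde L-L)=[\delta_K,T]-\delta_CT+\mathcal R-TL_D\ \simeq\ \mathcal R-\mathcal Ru(1+T)=0\ .$$

Multiplying by $T^{-1}$ proves (5.7).
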